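\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand\mytop[2]{\genfrac{}{}{0pt}{}{#1}{#2}}
\def\im{\mathrm{i}}
\def\d{\mathrm{d}}
\def\id{\,\mathrm{d}}
\def\e{\mathrm{e}}
\def\reg{\operatorname{reg}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\OO{\mathcal{O}}
\def\pp{\mathbf{p}}

\begin{document}

\title[Hyperasymptotics for rank-one difference equations]{Hyperasymptotics for rank-one linear difference equations:\\ Analytic coefficients and multiple characteristic roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hyperasymptotic expansions for linear difference equations of rank one are known when the coefficients are polynomials and the characteristic roots are simple. We remove both hypotheses. The Mellin--Borel transforms then acquire a singularity at the origin, and we express it exactly through the transforms of a fundamental system of solutions and a periodic connection matrix. Multiple roots are handled by two-sided inverse factorial series. The result is an expansion of every level in terms of the standard hyperterminants, with an exact remainder and an explicit bound. At optimal truncation, our estimate improves the known one even for polynomial coefficients, and a ratio of gamma functions shows that it is sharp at every level. The expansions determine the solutions uniquely. They also extend beyond the right half-plane, and reach any prescribed exponential accuracy in every closed subsector of the cut plane.
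\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the linear difference equation
\begin{equation}\label{eq}
w(z+n)+\sum_{k=0}^{n-1}f_k(z)w(z+k)=0
\end{equation}
of order $n\ge1$. Our only assumption is that infinity is an irregular singularity of rank one. By this we mean that the $f_k(z)$ are analytic outside a compact set $\Sigma$, that $z^{k-n}f_k(z)$ has a finite limit $f_{0,k}$ at infinity, and that $f_{0,0}\ne0$. Let $\lambda_1,\ldots,\lambda_d$ be the distinct roots of the characteristic equation
\[
1+\sum_{k=1}^n f_{0,n-k}\lambda^k=0,
\]
and let $n_1,\ldots,n_d$ be their multiplicities. We put $\widetilde n=\max_j n_j$ and fix values $\phi_j=\arg\lambda_j$. Each simple root gives a formal solution in the form of an inverse factorial series,
\begin{equation}\label{series}
\lambda_j^{-z}\sum_{s=0}^\infty a_{s,j}\Gamma(z+\mu_j-s).
\end{equation}

Olde Daalhuis \cite{OD04} summed these series by Mellin-type integrals for $n=2$ and distinct roots. He found that the Borel transforms are singular at $\lambda_1$, $\lambda_2$ and $0$, and he obtained an exponentially improved expansion for a root that is nearer to the other root than to the origin. Nemes \cite{Nemes} treated equations of any order with simple roots and \emph{polynomial} coefficients, for which the origin is a regular point of the Borel transforms. His main result \cite[Theorems 3.1 and 3.2]{Nemes} is a hyperasymptotic expansion of each level $\ell$, with the remainder estimate
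\begin{equation}\label{old}
\lambda_j^{-z}\,\Gamma\big(\Re z+\widetilde\mu+\tfrac{\ell+1}2\big)\bigg(\frac{|\lambda_j|}{|\lambda_j|+\alpha_j^{(\ell)}}\bigg)^{\Re z}\OO(1),\quad \Re z\to+\infty.
\end{equation}
Here $\widetilde\mu=\max_k\Re\mu_k$, and $\alpha_j^{(\ell)}$ is the least length of a path of $\ell+1$ edges from $\lambda_j$ in a graph on the roots. When no three roots are collinear, he replaces $\frac{\ell+1}2$ by $-\frac\ell2$. In \cite[\S7]{Nemes} he leaves open the cases of non-polynomial coefficients and of multiple roots. In particular, he asks whether the singularity at the origin can be expressed exactly in terms of the Borel transforms of the other solutions.

We give such an expression in Proposition \ref{prop3}, and we improve the theorem of \cite{Nemes} in three ways.
\begin{enumerate}
\item[(i)] Every equation \eqref{eq} has a fundamental system of solutions with hyperasymptotic expansions of all levels (Theorem \ref{thm1}). The origin joins the graph. At a multiple root, \eqref{series} is replaced by a series over all integers $s$, whose part with $s<0$ converges.
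\item[(ii)] For simple roots, the shift $\frac{\ell+1}2$ in \eqref{old} becomes $-\frac\kappa2$, where $\kappa\ge\lfloor\ell/n\rfloor$ is the least number of corners of a shortest path (Theorem \ref{thm2}). In general position $\kappa=\ell+1$. The estimate is attained at every level by an example, whatever truncation is used. Multiple roots cost at most a factor $\exp\OO((\Re z)^{1-1/\widetilde n})$.
\item[(iii)] The expansions are not confined to a half-plane. Given $A,\varepsilon>0$, a sufficiently high level has error $\OO(\Gamma(z)\e^{-A|z|})$ throughout $|\arg z|\le\pi-\varepsilon$ (Theorem \ref{thm3} and Corollary \ref{cor2}).
\end{enumerate}

Hyperasymptotics began with Berry and Howls \cite{BH}. We use the Cauchy--Heine method of Olde Daalhuis and Olver \cite{OO}, the hyperterminants of \cite{OD98a}, and truncation along paths as in \cite{OD98b,BHNO}. The idea of obtaining the solutions as Mellin transforms of Laplace integrals of the Borel transforms is taken from \cite{Nemes}. Our equation in the Borel plane is an infinite-dimensional version of that of Balser, Jurkat and Lutz \cite{BJL}, and we count its singular solutions by an index argument in the manner of Malgrange \cite{Malgrange}. The two-sided series play a role similar to that of Balser's first-level formal solutions of differential equations \cite{Balser}. Periodic connection matrices go back to Birkhoff \cite{Birkhoff}; for the Stokes phenomenon and the classification of difference equations, see \cite{Immink,Shamoto}.

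Section \ref{sec2} constructs the Borel transforms and describes their singularities. The expansions are derived and optimised in Section \ref{sec3}, and extended to the cut plane in Section \ref{sec4}. Section \ref{sec5} contains two examples, and Section \ref{sec6} some closing comments. An inequality for iterated Cauchy integrals is proved in the appendix.

\section{The Borel transforms and their singularities}\label{sec2}

The aim of this section is the closed system of integral equations \eqref{resurgence}. We state four propositions and then prove them. We write $\int^{[\varphi]}$ for an integral to $\infty\e^{\im\varphi}$, and $\reg(t-\lambda)$ for a function analytic at $\lambda$. The letter $C$ denotes positive constants which are independent of the variables, of the truncation indices and of the level.

We first rewrite \eqref{eq} as a system with linear coefficients. The vector $\xi(z)=(w(z+k)/(z)_k)_{k=0}^{n-1}$, where $(z)_k=\Gamma(z+k)/\Gamma(z)$, satisfies
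\begin{equation}\label{system}
\xi(z+1)=zA(z)\xi(z)
\end{equation}
with a companion matrix $A(z)$ analytic at infinity. The matrix $\Lambda_0=A(\infty)^{-1}$ has the eigenvalues $\lambda_j$ with multiplicities $n_j$. Expand $z\Lambda_0A(z)=z+\sum_{s\ge0}B_sz^{-s}$, and fix $r_0>n$ such that $\Sigma\subset\{|z|<r_0\}$ and $\sum_s\|B_s\|r_0^{-s}<\infty$. On the Banach space $X$ of bounded sequences $(\xi_0,\xi_1,\ldots)$ in $\mathbb C^n$, define the bounded operators
\[
\Lambda(\xi_0,\xi_1,\ldots)=(\Lambda_0\xi_0,0,0,\ldots),\quad
B(\xi_0,\xi_1,\ldots)=\Big(\sum_{s\ge0}r_0^{-s}B_s\xi_s,\,-r_0\xi_0,\,-r_0\xi_1,\ldots\Big).
\]
For $|z|\ge r_0$, the equation
\begin{equation}\label{linear}
\Lambda\mathbf w(z+1)=(z+B)\mathbf w(z)
\end{equation}
says precisely that $\mathbf w(z)=((r_0/z)^s\xi(z))_{s\ge0}$ with $\xi$ satisfying \eqref{system}. Bold letters will denote $X$-valued functions, and the corresponding light letter the first coordinate of the component $\xi_0$. Thus $w$ solves \eqref{eq} whenever $\mathbf w$ solves \eqref{linear}.

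The corresponding operator in the Borel plane is
\[
L=(\Lambda-t)\frac{\d}{\d t}-B.
\]
The resolvent $(\Lambda-t)^{-1}$ is $\OO(1/t)$ at infinity, has a simple pole at $0$, and has a pole of order at most $n_k$ at $\lambda_k$. Suppose that $L\mathbf y$ is a polynomial. Then $\mathbf y$ continues along every path avoiding these poles. By Gronwall's inequality, in sectors of finite opening at $\infty$, $0$ and $\lambda_k$, it is respectively
\begin{equation}\label{gronwall}
\OO(|t|^C),\qquad \OO(|t|^{-C}),\qquad \OO\big(|t-\lambda_k|^{-C}\exp(C|t-\lambda_k|^{1-n_k})\big).
\end{equation}

\begin{proposition}\label{prop1}
Let $D$ be a small disc centred at $\lambda_j$, and let $\mathscr B$ be the Banach space of continuous functions $\overline D\to X$ that are analytic in $D$. Let $\mathcal S_j$ be the space of analytic functions $\mathbf y$ on the universal cover of $D\setminus\{\lambda_j\}$ with $L\mathbf y\in\mathscr B$, taken modulo those analytic in $D$. Then $\dim\mathcal S_j=n_j$, and each class contains a function for which $L\mathbf y$ is a polynomial.
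\end{proposition}

We choose a basis of $\mathcal S_j$ consisting of such functions, arrange it in a row $\mathbf y_j$, and call $y_j$ the Borel transform at $\lambda_j$. Functions attached to $\lambda_j$ are therefore rows with $n_j$ entries, on which matrices act from the right. For simple roots, all rows and matrices are scalars. Monodromy acts invertibly on $\mathcal S_j$, so there is an $n_j\times n_j$ matrix $\mu_j$ such that
\begin{equation}\label{monodromy}
\mathbf y_j\big(\lambda_j+(t-\lambda_j)\e^{-2\pi\im}\big)=\mathbf y_j(t)\e^{2\pi\im\mu_j}+\reg(t-\lambda_j).
\end{equation}

Consider the directed graph with vertices $1,\ldots,d,1^*,\ldots,d^*$ and edges
\[
j\to k\quad(k\ne j),\qquad j\to j^*,\qquad j^*\to k\quad(\text{all }k).
\]
The letters $j,k$ denote unstarred vertices, and $p,q$ arbitrary ones. The starred vertices are copies of the origin: we set $\lambda_{j^*}=0$. The edge $p\to q$ has length $|\lambda_q-\lambda_p|$ and direction $\theta_{p,q}=\arg(\lambda_q-\lambda_p)$, where we take $\theta_{j,q}\in(\phi_j-\pi,\phi_j+\pi]$ and $\theta_{j^*,k}=\phi_k$.

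The function
\[
\Delta\mathbf y_j(t)=\frac1{2\pi\im}\Big(\mathbf y_j\big(\lambda_j+(t-\lambda_j)\e^{-2\pi\im}\big)-\mathbf y_j(t)\Big)
\]
is annihilated by $L$. For an edge $j\to q$, continue it along $\arg(t-\lambda_j)=\theta_{j,q}$, passing to the left of any intermediate singular points, and assign $\arg(t-\lambda_q)=\theta_{j,q}-\pi$ on arrival near $\lambda_q$. We define constant matrices $K_{q,j}$ and a row $\mathbf y_{j^*}$ by
\begin{equation}\label{connection}
\Delta\mathbf y_j=\mathbf y_kK_{k,j}+\reg(t-\lambda_k)\quad(q=k),\qquad
\Delta\mathbf y_j=\mathbf y_{j^*},\ \ K_{j^*,j}=I\quad(q=j^*).
\end{equation}

A real number $\eta$ is \emph{admissible for $p$} if it is not congruent modulo $2\pi$ to any $\theta_{p,q}$. In that case, let $\gamma_p(\eta)$ be a thin loop which arrives from infinity along $\arg(t-\lambda_p)=\eta-2\pi$, circles $\lambda_p$ positively, and leaves along $\arg(t-\lambda_p)=\eta$. The associated function is
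\begin{equation}\label{Ydef}
\mathbf Y_p(u,\eta)=-\frac u{2\pi\im}\int_{\gamma_p(\eta)}\e^{-ut}\mathbf y_p(t)\id t,\quad |\arg u+\eta|<\tfrac\pi2.
\end{equation}
Varying $\eta$ in an interval of admissible values continues it analytically. We also use the piecewise analytic function
\[
Y_p(u)=Y_p(u,-\arg u-0)
\]
on the Riemann surface of the logarithm. In the same way, every function with a jump on a ray will be given there its limit from the side of larger argument.

\begin{proposition}\label{prop2}
The functions \eqref{Ydef} satisfy $u\mathbf Y'=(B-u\Lambda)\mathbf Y$. There is a real number $\widetilde\mu$ such that, for all $p$ and bounded $\arg u$,
\begin{equation}\label{Ybound}
Y_p(u)=\begin{cases}\OO(|u|^{-C}),&|u|\le1,\\[2pt]
\e^{-\lambda_pu}\,\OO\big(|u|^{\widetilde\mu}\exp(C|u|^{1-1/\widetilde n})\big),&|u|\ge1.\end{cases}
\end{equation}
If $\eta$ is admissible for $j$ and $|\eta-\phi_j|<\frac\pi2$, then the entries of
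\begin{equation}\label{wdef}
w_j(z,\eta)=-\frac{\Gamma(z+1)}{2\pi\im}\int_{\gamma_j(\eta)}t^{-z-1}y_j(t)\id t=\int_0^{[-\eta]}u^{z-1}Y_j(u)\id u
\end{equation}
solve \eqref{eq} for $\Re z>C$; here $\arg t=\phi_j$ at $t=\lambda_j$. The $n$ entries of the rows $w_k(z)=w_k(z,\phi_k-0)$, $1\le k\le d$, have a non-zero Casoratian at every point of such a half-plane.
\end{proposition}

We turn to the origin. Cut off both ends of the loop $\gamma_j(\phi_j+\pi+0)$ at $t=0$, so that it becomes a loop from $0$ around $\lambda_j$. For $\Re\rho<-C$, put
\begin{equation}\label{left}
V_j(\rho)=\frac1{2\pi\im}\int_0^{(\lambda_j+)}t^{-\rho-1}y_j(t)\id t,\qquad
w_{j^*}(\rho)=\frac{\e^{-\pi\im\rho}}{\Gamma(-\rho)}V_j(\rho).
\end{equation}
Let $\mathcal H$ be the clockwise boundary of the half-strip $\{\Re\rho\ge-r_0,\ |\Im\rho|\le r_0\}$. Let $\mathcal H_N$ be its part with $\Re\rho\le N$. Let $\mathcal L$ be its part with $0\le\Re\rho\le1$, which consists of two unit segments.

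\begin{proposition}\label{prop3}
The entries of $w_{j^*}$ extend to solutions of \eqref{eq} that are analytic outside $\Sigma+\{n,n+1,\ldots\}$. There are matrices $P_{k,j}(\rho)$ of period $1$, analytic outside $\Sigma+\mathbb Z$, such that
\begin{equation}\label{birkhoff}
w_{j^*}(\rho)=\sum_{k=1}^d w_k(\rho)P_{k,j}(\rho),\quad \Re\rho>C.
\end{equation}
For all large integers $N$, small $|t|$ and any $\arg t$,
\begin{equation}\label{origin}
\begin{split}
y_{j^*}(t)={}&\frac1{2\pi\im}\int_{\mathcal H_N}V_j(\rho)t^\rho\id\rho\\
&+\frac1{2\pi\im}\sum_{k=1}^d\int_{\mathcal L}\bigg(\int_{\gamma_k(\phi_k-0)}\Big(\frac t\tau\Big)^{N+\rho}\frac{y_k(\tau)}{\tau-t}\id\tau\bigg)\frac{P_{k,j}(\rho)}{1-\e^{-2\pi\im\rho}}\id\rho.
\end{split}
\end{equation}
\end{proposition}

To treat all vertices alike, we encode the coefficients and the connection data as measures. Their values on an analytic test function $g$ are
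\begin{equation}\label{measures}
\begin{aligned}
\int g\id\mathcal A_{j,N}&=\sum_{s=-\infty}^{N-1}a_{s,j}\lambda_j^{\mu_j-s}g(s-\mu_j),&
\int g\id\mathcal K_{q,j}&=K_{q,j}\,g(-\mu_j),\\
\int g\id\mathcal A_{j^*,N}&=\frac1{2\pi\im}\int_{\mathcal H_N}g(\rho)w_{j^*}(\rho)\id\rho,\quad&
\int g\id\mathcal K_{k,j^*}&=\frac1{2\pi\im}\int_{\mathcal L}g(\rho)P_{k,j}(\rho)\id\rho.
\end{aligned}
\end{equation}
The rows $a_{s,j}$ are provided by the next proposition. The measures in the first line consist of point masses if $\mu_j$ is diagonalisable. Otherwise we realise them by Cauchy's formula on small circles about the eigenvalues. Each $\mathcal K_{q,p}$ is a finite measure with compact support. For an edge $p\to q$, define
\begin{equation}\label{Cdef}
(\mathcal C^N_{q,p}f)(u)=\int\bigg(\int_0^{[-\theta_{p,q}]}\Big(\frac vu\Big)^{N+\rho-1}\frac{\e^{\lambda_p(v-u)}}{u-v}f(v)\id v\bigg)\d\mathcal K_{q,p}(\rho).
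\end{equation}

\begin{proposition}\label{prop4}
There are rows $a_{s,j}$, $s\in\mathbb Z$, such that $\sum_{s\le0}a_{s,j}u^{-s}$ is an entire function of order at most $1-1/n_j$ and, for every vertex $p$ and every large integer $N$,
\begin{equation}\label{resurgence}
Y_p(u)=\e^{-\lambda_pu}\int u^{-\rho}\id\mathcal A_{p,N}(\rho)+\sum_{q:\,p\to q}(\mathcal C^N_{q,p}Y_q)(u).
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(a)] If $n_j=1$, then $\mu_j$ can be chosen so that $a_{0,j}\ne0$ and $a_{s,j}=0$ for $s<0$. These are then the quantities in \eqref{series}.
\item[(b)] If all roots are simple and normalised as in \textup{(a)}, we may take $\widetilde\mu=\max(\mu_0,\Re\mu_1,\ldots,\Re\mu_n)$ for any $\mu_0>-n-\min_{z\in\Sigma}\Re z$. For polynomial coefficients, $\mu_0$ is omitted.
\item[(c)] If the $f_k$ are rational, then \eqref{resurgence} also holds with $\mathcal H_N$ and $\mathcal L$ closed up into rectangles by vertical segments. If the lines $\Re\rho\in\mathbb Z$ contain poles, we first translate these lines slightly.
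\end{enumerate}
\end{proposition}

\begin{remarks}
(i) In case (c), the integrals in the second line of \eqref{measures} are finite sums of residues, so simple poles give point masses. Either form of the measures may be used in what follows. For polynomial coefficients, $w_{j^*}$ and $P_{k,j}$ are entire, and hence $Y_{j^*}=0$.

(ii) Suppose that no eigenvalue of $\mu_j$ is an integer. Adding a regular function to $y_j$ then removes the last term of \eqref{monodromy}, so that $y_j(t)(1-t/\lambda_j)^{\mu_j}$ has a Laurent expansion. Inserting it into \eqref{Ydef}, using Hankel's integral and comparing with \eqref{resurgence} for large $u$, we find
\[
y_j(t)=\sum_{s=-\infty}^\infty a_{s,j}\Gamma(\mu_j-s)\Big(1-\frac t{\lambda_j}\Big)^{s-\mu_j}+\reg(t-\lambda_j),
\]
where $\arg(1-t/\lambda_j)=\arg(t-\lambda_j)+\pi-\phi_j$. In the setting of \cite{Nemes}, the solutions \eqref{wdef} are therefore the ones considered there.
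\end{remarks}

\begin{proof}[Proof of Proposition \ref{prop1}]
Fix a base point $t_0$ over $D\setminus\{\lambda_j\}$, and let $J$ denote integration from $t_0$. Map $\mathbf h\in\mathscr B$ to the class of the solution of $L\mathbf y=\mathbf h$, $\mathbf y(t_0)=0$. This map is onto $\mathcal S_j$, since subtracting a constant does not change a class. Its kernel is the range of the operator $T=LJ=\Lambda-t-BJ$ on $\mathscr B$. By uniqueness for the initial value problem, $T$ is injective. It therefore suffices to show that $T$ is Fredholm of index $-n_j$.

Let $Q$ be the spectral projection of $\Lambda$ at $\lambda_j$. It has rank $n_j$, so $JQ=QJ$ is compact by the Arzel\`a--Ascoli theorem. Hence $T$ is a compact perturbation of $\Lambda-t-(1-Q)B(1-Q)J$. On $(1-Q)\mathscr B$, this is an invertible multiplication operator plus a Volterra operator, and so it is invertible. On $Q\mathscr B$, in a suitable basis, it is multiplication by a triangular matrix with $n_j$ diagonal entries $\lambda_j-t$, which has index $-n_j$. The last assertion follows because polynomials are dense in $\mathscr B$ and $T\mathscr B$ is closed and of finite codimension.
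\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Since $L\mathbf y_p$ is a polynomial, the loop integrals of $\e^{-ut}L\mathbf y_p$ and $t^{-z-1}L\mathbf y_j$ vanish. Integration by parts gives the differential equation for $\mathbf Y_p$, and \eqref{linear} for the $X$-valued version of the first integral in \eqref{wdef}. The two integrals in \eqref{wdef} agree by Fubini's theorem, because $\Re(t\e^{-\im\eta})/|t|$ has a positive lower bound on the loop.

Put $m=n_j$ if $p=j$, and $m=1$ if $p=j^*$. Take the radius of the circle in $\gamma_p(\eta)$ to be a small multiple of $\min(1,|u|^{-1/m})$. Then \eqref{gronwall} gives \eqref{Ybound} for $Y_p(u,\eta)$, even with $m$ in place of $\widetilde n$, in closed subsectors of $|\arg u+\eta|<\frac\pi2$. Finitely many $\eta$ suffice to represent $Y_p(u)$ on a bounded range of $\arg u$.

Finally, fix $z$ with $\Re z$ large, and let $w(z+s)$, $s\ge0$, be any solution of the recurrence \eqref{eq} on these points. By \eqref{system}, the series
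\[
\mathbf g(t)=\sum_{s\ge0}\frac{\mathbf w(z+s)}{\Gamma(z+s+1)}t^s
\]
converges near $0$. By \eqref{linear}, $L(t^z\mathbf g)=\Lambda\mathbf w(z)t^{z-1}/\Gamma(z)$. Thus $\mathbf g$ continues to the plane cut along the rays $\arg(t-\lambda_k)=\phi_k-\varepsilon$, which are disjoint for small $\varepsilon>0$. Gronwall's inequality gives $\mathbf g=\OO(1/t)$ at infinity. Near $\lambda_k$, Proposition \ref{prop1} gives $t^z\mathbf g=\mathbf y_kc_k+\reg(t-\lambda_k)$ with a constant column $c_k$. Deforming Cauchy's integral for the coefficients of $\mathbf g$ onto the cuts, we obtain $w(z+s)=\sum_kw_k(z+s)c_k$ for all $s\ge0$. The $n$ entries of the $w_k$ thus span the $n$-dimensional space of solutions on these points.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
Integration by parts shows as before that $\Gamma(\rho+1)V_j(\rho)$ solves \eqref{eq} in a left half-plane. So does
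\begin{equation}\label{reflection}
w_{j^*}(\rho)=\frac{\e^{-2\pi\im\rho}-1}{2\pi\im}\Gamma(\rho+1)V_j(\rho),
\end{equation}
and \eqref{eq} continues it to the right. Since the Casoratian of the $w_k$ has no zeros, \eqref{birkhoff} follows.

We claim that, for small $|t|$,
\begin{equation}\label{hankel}
y_{j^*}(t)=\frac1{2\pi\im}\int_{\mathcal H}V_j(\rho)t^\rho\id\rho.
\end{equation}
The function $V_j$ is analytic on $\mathcal H$ and outside the half-strip. It is of exponential type there: this holds for $\Re\rho<-C$ by \eqref{left}, and $V_j$ satisfies a recurrence with bounded coefficients. Choose $t_1$ near $0$ with $\arg t_1=\phi_j$. By \eqref{connection}, $V_j=V^{(1)}+V^{(2)}$, where
\[
V^{(1)}(\rho)=\int_0^{t_1}t^{-\rho-1}y_{j^*}(t)\id t,
\]
and $V^{(2)}$ is an integral over a compact path avoiding $0$. Thus $V^{(2)}$ is entire and of exponential type, and it contributes nothing to the right-hand side of \eqref{hankel} when $|t|$ is small.

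Fix a large $b>r_0$. An integration by parts shows that $\rho\,t_1^\rho V^{(1)}(\rho)$ is bounded on $\Re\rho=-b$. For large $C$, the function $\rho\,t_1^\rho V^{(1)}(\rho)\e^{-C\rho}$ is therefore bounded on the edges of the two quadrants $\{\Re\rho\ge-b,\ \pm\Im\rho\ge r_0\}$. By the Phragm\'en--Lindel\"of principle, it is bounded inside them. Consequently, if $0<t/t_1<\e^{-C}$, the line $\Re\rho=-b$ in the Mellin inversion formula for $V^{(1)}$ can be bent into $\mathcal H$. This proves \eqref{hankel} for such $t$, and analytic continuation proves it for any $\arg t$.

The rest of $\mathcal H$ beyond $\mathcal H_N$ is the union of the sets $\mathcal L+s$ with $s\ge N$. For $\rho\in\mathcal L$, equations \eqref{wdef}, \eqref{birkhoff} and \eqref{reflection} give
\[
V_j(\rho+s)t^{\rho+s}=\sum_{k=1}^d\bigg(\int_{\gamma_k(\phi_k-0)}\Big(\frac t\tau\Big)^{\rho+s}\frac{y_k(\tau)}\tau\id\tau\bigg)\frac{P_{k,j}(\rho)}{1-\e^{-2\pi\im\rho}}.
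\]
Summing the geometric series in $t/\tau$ yields \eqref{origin}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop4}]
We shall use the following fact. Suppose that a density is analytic in a thin sector about a ray, is $\OO(v)$ at $0$, and decays exponentially at infinity. Then its Cauchy integral along the ray is bounded, and so is the continuation of this integral slightly across the ray. This is seen by rotating the ray away from the point of evaluation.

First let $p=j$, and let $\theta$ be one of the directions $\theta_{j,q}$. Apart from an integral over a small circle, $Y_j(u,\theta\pm0)$ is the integral of $u\e^{-ut}\Delta y_j(t)$ along the ray of direction $\theta$. The path passes to the left of all singular points for the upper sign, and to the right for the lower sign. Let $\Gamma_i$ be the path that passes to the left of the first $i$ of these points and to the right of the others. If the $i$th point is $\lambda_q$, then $\Gamma_{i-1}-\Gamma_i=\gamma_q(\theta-0)$, and the integrand has the branch used in \eqref{connection}. Summing over $i$ gives
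\begin{equation}\label{stokes}
Y_j(u,\theta+0)-Y_j(u,\theta-0)=2\pi\im\sum_{q:\,\theta_{j,q}=\theta}Y_q(u,\theta-0)K_{q,j}.
\end{equation}
By \eqref{monodromy}, we also have $Y_j(u\e^{2\pi\im})=Y_j(u)\e^{2\pi\im\mu_j}$. Hence
\[
E_N(u)=\e^{\lambda_ju}Y_j(u)u^{N-1-\mu_j}-\sum_{q:\,j\to q}\int_0^{[-\theta_{j,q}]}\e^{\lambda_jv}Y_q(v)K_{q,j}v^{N-1-\mu_j}\frac{\d v}{u-v}
\]
is single-valued. It has no jumps, by \eqref{stokes} and Plemelj's formula, and it is bounded near $0$ if $N$ is large. So it is entire. By the proof of Proposition \ref{prop2}, its order is at most $1-1/n_j$, and it is a polynomial if $n_j=1$. The difference $E_{N+1}(u)-uE_N(u)$ is constant. Thus $E_N(u)=\sum_{s<N}a_{s,j}\lambda_j^{\mu_j-s}u^{N-1-s}$ with $a_{s,j}$ independent of $N$, which is \eqref{resurgence}.

Next let $p=j^*$, and suppose that $\eta=-\arg u$ is admissible; the other rays follow by taking limits. Choose the loops in \eqref{origin} to lie in thin sectors about the rays $\arg\tau=\phi_k$ that do not meet the ray of direction $\eta$. Then \eqref{origin} continues along $\gamma_p(\eta)$, and we insert it into \eqref{Ydef}. By Hankel's integral, $t^\rho$ is transformed into $\e^{-\pi\im\rho}u^{-\rho}/\Gamma(-\rho)$, which gives the first term of \eqref{resurgence}. In the second term of \eqref{origin}, we collapse $\gamma_p(\eta)$ onto its ray, and this cancels the factor $1-\e^{-2\pi\im\rho}$. Substituting $t=\tau v/u$ and rotating the $v$-ray slightly, we get
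\[
-\frac u{2\pi\im}\int_0^{[\eta]}\int_{\gamma_k(\phi_k-0)}\e^{-ut}\Big(\frac t\tau\Big)^{\nu}\frac{y_k(\tau)}{\tau-t}\id\tau\id t
=\int_0^{[-\phi_k]}\Big(\frac vu\Big)^{\nu-1}\frac{Y_k(v)}{u-v}\id v=:\Phi_k(\nu),
\]
where $\nu=N+\rho$. The double integrals converge absolutely for large $N$, by \eqref{gronwall}. This proves \eqref{resurgence}.

(a) Only finitely many $a_{s,j}$ with $s<0$ are non-zero. Suppose that all the $a_{s,j}$ vanish, and fix $\eta$ slightly less than $\phi_j$. On $\arg u=-\eta$, \eqref{resurgence} gives $|\e^{\lambda_ju}Y_j(u,\eta)|\le C^NN!\,|u|^{\Re\mu_j+1-N}$ for all large $N$. So this function decays exponentially on that ray. It has polynomial growth in a sector of opening greater than $\pi$ containing the ray, and therefore vanishes by the Phragm\'en--Lindel\"of principle. This contradicts Proposition \ref{prop2}. Adding an integer to $\mu_j$ now gives the stated normalisation. By \eqref{wdef} and \eqref{resurgence}, $w_j(z)$ has the asymptotic expansion \eqref{series} as $z\to+\infty$, so that series is a formal solution.

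(b) For $p=j$, the bound follows from (a) and \eqref{resurgence}. For $p=j^*$, we may assume that $\mu_0$ is not an integer and move the vertical side of $\mathcal H$ in \eqref{hankel} to $\Re\rho=-\mu_0$. Only poles of $\Gamma(-\rho)$ are crossed, so $y_{j^*}$ is a polynomial plus $\OO(|t|^{-\mu_0})$ near $0$. A circle of radius $1/|u|$ in \eqref{Ydef} gives $Y_{j^*}(u)=\OO(|u|^{\mu_0})$.

(c) We have $\Phi_k(\nu)-\Phi_k(\nu+1)=u^{-\nu}w_k(\nu)$. By \eqref{birkhoff}, closing $\mathcal L$ therefore adds $\frac1{2\pi\im}\int_{N-\im r_0}^{N+\im r_0}u^{-\nu}w_{j^*}(\nu)\id\nu$ to the right-hand side of \eqref{resurgence}. Closing $\mathcal H_N$ subtracts the same quantity. Nothing in the argument changes if $\mathcal H$ is divided along a translate of the lines $\Re\rho\in\mathbb Z$.
\end{proof}

\section{Hyperasymptotic expansions}\label{sec3}

We now iterate \eqref{resurgence} and take Mellin transforms. Fix $j$ and a direction $\eta$ admissible for $j$ with $|\eta-\phi_j|<\frac\pi2$. Let $(\eta^-,\eta^+)$ be the largest interval containing $\eta$ whose points are all admissible for $j$. We delete from the graph every edge $p\to q$ with $\mathcal K_{q,p}=0$ or $Y_q=0$, since it does not contribute to \eqref{resurgence}. For polynomial coefficients, the starred vertices then become unreachable.

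A \emph{path} is a sequence $\pp=(p_0,\ldots,p_m)$ with $p_0=j$ in which each $p_{r-1}\to p_r$ is an edge. Vertices may repeat. Its length $|\pp|$ is the sum of the lengths of its edges. Along a given path, we write
\[
\sigma_0=\lambda_j,\quad\theta_0=\eta,\qquad \sigma_r=\lambda_{p_r}-\lambda_{p_{r-1}},\quad\theta_r=\theta_{p_{r-1},p_r}\quad(1\le r\le m),
\]
and
\begin{equation}\label{Idef}
I(\omega_0,\ldots,\omega_m)=\int_0^{[-\theta_0]}\omega_0(v_0)\int_0^{[-\theta_1]}\frac{\omega_1(v_1)}{v_0-v_1}\cdots\int_0^{[-\theta_m]}\frac{\omega_m(v_m)}{v_{m-1}-v_m}\id v_m\cdots\d v_0.
\end{equation}
If two consecutive rays coincide in the plane, then $v_{r-1}$ approaches from the side of larger argument, as agreed above. Let $G_\pp(M_0,\ldots,M_m)$ be the value of \eqref{Idef} for $\omega_r(v)=\e^{-\sigma_rv}v^{M_r-1}$. This is a standard hyperterminant. Indeed, in the notation of \cite{OD98a,Nemes},
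\[
G_\pp(M_0,\ldots,M_m)=(-1)^{m+1}\e^{-\pi\im(M_0+\cdots+M_m)}F^{(m+1)}\!\left(0;\mytop{M_0+1,}{\sigma_0,}\mytop{M_1,}{\sigma_1,}\mytop{\ldots,}{\ldots,}\mytop{M_m}{\sigma_m}\right),
\]
where the right-hand side is continued in $\sigma_0$ from $\arg\sigma_0=\eta$. It differs from the function $H^{(m+1)}$ of \cite{Nemes} only by a normalising factor. We omit that factor because it contains a power of $\sum_r\sigma_r$, and this sum vanishes for paths ending at the origin.

\subsection{Exact remainders}
A \emph{tree} is a finite non-empty set $\mathcal T$ of paths that contains all initial segments of its members. Its boundary $\partial\mathcal T$ consists of the paths outside $\mathcal T$ that arise by appending one edge to a member of $\mathcal T$. We attach an integer $N_\pp$ to each $\pp\in\mathcal T$. Along a given path, we write
\[
N_r=N_{(p_0,\ldots,p_r)},\qquad \nu_{-1}=z,\qquad \nu_r=N_r+\rho_r,
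\]
and
\[
\d\mathcal K_\pp=\d\mathcal K_{p_m,p_{m-1}}(\rho_{m-1})\cdots\d\mathcal K_{p_1,p_0}(\rho_0).
\]
The norms $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken on the relevant ray with respect to arc length.

\begin{theorem}\label{thm1}
There is a constant $N_*$ with the following property. Let $\mathcal T$ be a tree, and suppose that $\Re z-N_{(j)}$, all the $N_\pp$, and all the differences $N_{r-1}-N_r$ along paths in $\mathcal T$ are at least $N_*$. Then
\begin{equation}\label{expansion}
w_j(z,\eta)=\lambda_j^{-z}\sum_{s=-\infty}^{N_{(j)}-1}a_{s,j}\Gamma(z+\mu_j-s)
+\sum_{\substack{\pp\in\mathcal T\\ \pp\ne(j)}}\int G_\pp(M_0,\ldots,M_m)\id\mathcal A_{p_m,N_\pp}(\rho)\id\mathcal K_\pp+R(z),
\end{equation}
where $M_r=\nu_{r-1}-\nu_r+1$ for $r<m$ and $M_m=\nu_{m-1}-\rho$. The remainder is
\begin{equation}\label{remainder}
R(z)=\sum_{\pp\in\partial\mathcal T}\int I(\omega_0,\ldots,\omega_m)\id\mathcal K_\pp,
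\end{equation}
with
\begin{equation}\label{weights}
\omega_r(v)=\e^{-\sigma_rv}v^{\nu_{r-1}-\nu_r}\quad(r<m),\qquad
\omega_m(v)=\e^{\lambda_{p_{m-1}}v}v^{\nu_{m-1}-1}Y_{p_m}(v).
\end{equation}
The integrands in \eqref{remainder} satisfy
\begin{equation}\label{bound}
|I(\omega_0,\ldots,\omega_m)|\le\sqrt{\|\omega_0\|_1\|\omega_m\|_1}\,\prod_{r=1}^m\min\Bigg(2\pi\sqrt{\|\omega_{r-1}\|_\infty\|\omega_r\|_\infty},\ \frac{\sqrt{\|\omega_{r-1}/v\|_1\|\omega_r/v\|_1}}{2\big|\sin\frac12(\theta_r-\theta_{r-1})\big|}\Bigg).
\end{equation}
\end{theorem}

\begin{proof}
Start from \eqref{resurgence} with $p=j$ and $N=N_{(j)}$. Whenever a function $Y_{p_m}$ is reached along a path $\pp\in\mathcal T$, replace it by \eqref{resurgence} with $N=N_\pp$. This expresses $Y_j$ as
\[
\sum_{\pp\in\mathcal T}\mathcal C^{N_0}_{p_1,p_0}\cdots\mathcal C^{N_{m-1}}_{p_m,p_{m-1}}\Big(\e^{-\lambda_{p_m}v}\int v^{-\rho}\id\mathcal A_{p_m,N_\pp}(\rho)\Big)+\mathsf R_{(j)},
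\]
where
\begin{equation}\label{recursion}
\mathsf R_\pp=Y_{p_m}\quad(\pp\in\partial\mathcal T),\qquad
\mathsf R_\pp=\sum_{q:\,p_m\to q}\mathcal C^{N_\pp}_{q,p_m}\mathsf R_{(\pp,q)}\quad(\pp\in\mathcal T).
\end{equation}
Each piece substituted at a path $\pp$ is $\OO(|v|^{-N_\pp-C})$ at $0$ and $\e^{-\lambda_{p_m}v}\OO(\e^{o(|v|)})$ at infinity. This follows inductively from \eqref{Ybound} and the first paragraph of the proof of Proposition \ref{prop4}. Hence, if $N_*$ is large, each piece may be integrated separately, both in \eqref{Cdef} and in \eqref{wdef}. The series over $s\to-\infty$ may be integrated termwise, since $\sum_{s\le0}|a_{s,k}||\lambda_kv|^{-s}=\OO(\e^{o(|v|)})$. Inserting the result into \eqref{wdef} and collecting the factors that belong to each variable gives \eqref{expansion}--\eqref{weights}. The inequality \eqref{bound} is Proposition \ref{propA}.
\end{proof}

\subsection{Optimal truncation}
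Fix a level $\ell\ge0$, and let $\alpha=\alpha_j^{(\ell)}$ be the least length of a path with $\ell+1$ edges. If there is no such path, then the tree of all paths gives an expansion with zero remainder, so we exclude this case. Let $\mathcal T_\ell$ consist of the paths with at most $\ell$ edges and length at most $\alpha$. For a large parameter $U$, we truncate according to
\begin{equation}\label{truncation}
N_\pp=(\alpha-|\pp|)U+\beta_\pp,\qquad N_*+\ell\le\beta_\pp=\OO(1),
\end{equation}
and denote the remainder by $R_j^{(\ell)}(z,\eta)$. We take $N_*$ so large that $N_*+\Re\rho+\widetilde\mu\ge2$ on the supports of all the $\mathcal K_{q,p}$. From now on, the constants $c$ and the implied constants may depend on $\ell$ and on the bound for the $\beta_\pp$.

Given an initial direction $\theta$, a \emph{corner} of a path is an index $r\in\{1,\ldots,m\}$ with $\theta_r\not\equiv\theta_{r-1}\bmod2\pi$, where we now read $\theta_0=\theta$.

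\begin{theorem}\label{thm2}
Fix $\theta\in[\eta^-,\eta^+]$ with $|\theta-\phi_j|<\frac\pi2$, and put $\delta_0=|\lambda_j|\cos(\theta-\phi_j)$. Let $\kappa$ be the least number of corners of a path with $\ell+1$ edges and length $\alpha$. If $U=\Re z/(\delta_0+\alpha)$, then
\begin{equation}\label{new}
R_j^{(\ell)}(z,\eta)=\frac{\e^{\theta\Im z}\,\Gamma\big(\Re z+\widetilde\mu-\frac\kappa2\big)}{(\delta_0+\alpha)^{\Re z}}\,\OO\Big(\exp\big(c(\Re z)^{1-1/\widetilde n}\big)\Big)
\end{equation}
as $\Re z\to+\infty$, uniformly in $\Im z$. In particular, if the roots are simple and $\eta^-\le\phi_j\le\eta^+$, the choice $\theta=\phi_j$ gives
\begin{equation}\label{newsimple}
R_j^{(\ell)}(z,\eta)=\lambda_j^{-z}\,\Gamma\big(\Re z+\widetilde\mu-\tfrac\kappa2\big)\bigg(\frac{|\lambda_j|}{|\lambda_j|+\alpha_j^{(\ell)}}\bigg)^{\Re z}\OO(1).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
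If $\delta_0+\alpha>\max_k|\lambda_k|$, then $w_j(z,\eta)$ is the only row of solutions of \eqref{eq}, analytic in a right half-plane, that has the level-$\ell$ expansion \eqref{expansion} with the estimate \eqref{new}.
\end{corollary}

\begin{remarks}
(i) A straight part of a path has at most $d$ edges, so $\kappa\ge\lfloor\ell/d\rfloor$. If no three of the reachable points $\lambda_p$ are distinct and collinear, then $\kappa\ge\ell$. If in addition $\eta^-<\theta<\eta^+$, then $\kappa=\ell+1$. Thus \eqref{newsimple} gains a factor $(\Re z)^{-(\ell+1+\kappa)/2}$ over \eqref{old}, and it also contains the non-collinear estimate of \cite{Nemes}.

(ii) Other values of $\theta$ are adapted to complex $z$. For simple roots, on the ray $z=(\alpha+\lambda_j\e^{-\im\theta})U$, Stirling's formula turns \eqref{new} into
\[
R_j^{(\ell)}(z,\eta)=(\lambda_j+\alpha\e^{\im\theta})^{-z}\,\Gamma\big(z+\widetilde\mu-\tfrac\kappa2\big)\OO(1),
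\]
where $\arg(\lambda_j+\alpha\e^{\im\theta})=\theta+\arg z$.

(iii) The indices in \cite[Theorem 3.2]{Nemes} depend, up to bounded terms, only on the number of edges. We let them depend on the path, because otherwise a long edge followed by a very short one may dominate the remainder.
\end{remarks}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $x=\Re z$. The hypotheses of Theorem \ref{thm1} hold for large $x$. If $\eta^-<\theta<\eta^+$, Cauchy's theorem allows us to replace $\theta_0=\eta$ by $\theta$ in \eqref{remainder}. The resulting bound \eqref{bound} is continuous in $\theta$, so it also holds when $\theta$ is an endpoint.

Fix $\pp\in\partial\mathcal T_\ell$. Put $\delta_r=|\sigma_r|$ for $0<r<m$ and $\delta_m=\alpha-\delta_1-\cdots-\delta_{m-1}$. Every path in $\partial\mathcal T_\ell$ has length at least $\alpha$, so $0\le\delta_m\le|\sigma_m|$. Put
\[
e_r=\Re(\nu_{r-1}-\nu_r)\quad(r<m),\qquad e_m=\Re\nu_{m-1}-1+\widetilde\mu.
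\]
By \eqref{truncation},
\[
e_r=\delta_rU+\OO(1),\qquad \sum_{r=0}^me_r=x-1+\widetilde\mu,\qquad \sum_{r=0}^m\delta_rU=x.
\]
For $r<m$, we have $|\omega_r(v)|=\OO(\e^{-\delta_r|v|}|v|^{e_r})$, with an extra factor $\e^{\theta\Im z}$ if $r=0$. Apart from that factor, Stirling's formula gives
\begin{equation}\label{norms}
\|\omega_r\|_\infty+U^{-1/2}\|\omega_r\|_1+U^{1/2}\|\omega_r/v\|_1=\OO\big(U^{e_r}\e^{-\delta_rU}\big).
\end{equation}
All estimates are uniform on the support of $\mathcal K_\pp$.

For the last weight, \eqref{Ybound} gives
\[
|\omega_m(v)|=\OO\Big(\e^{-|\sigma_m||v|}|v|^{e_m}\big(1+|v|^{-C}\big)\exp\big(C|v|^{1-1/\widetilde n}\big)\Big).
\]
We use $|v|^{1-1/\widetilde n}\le U^{1-1/\widetilde n}+U^{-1/\widetilde n}|v|$. If $\delta_m>0$, it follows that \eqref{norms} holds for $r=m$ with the extra factor
\[
(\delta_m/|\sigma_m|)^{\delta_mU}\exp\big(cU^{1-1/\widetilde n}\big).
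\]
If $\delta_m=0$, the norms of $\omega_m$ are bounded and $e_m\ge\ell+1$. In that case \eqref{norms} holds with the extra factor $U^{-\ell-1/2}$.

Let $\pp$ have $\kappa_\pp$ corners. In \eqref{bound}, we use the second member of the minimum at the corners and the first member elsewhere. Apart from the extra factors just listed, this gives
\[
I(\omega_0,\ldots,\omega_m)=\OO\big(U^{x+\widetilde\mu-1/2-\kappa_\pp/2}\e^{-x}\big)
=\frac{\Gamma(x+\widetilde\mu-\kappa_\pp/2)}{(\delta_0+\alpha)^x}\OO(1).
\]
If $\delta_m=|\sigma_m|$, then $|\pp|=\alpha$. Since $\pp\notin\mathcal T_\ell$, it has $\ell+1$ edges, and so $\kappa_\pp\ge\kappa$. Otherwise we gain an exponentially small factor or $U^{-\ell-1/2}$, and either is $\OO(U^{-\kappa/2})$. Integrating against the finite measures $\mathcal K_\pp$ and summing over $\pp$ proves \eqref{new}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
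Choose $b$ with $\max_k|\lambda_k|<b<\delta_0+\alpha$. In a suitable norm, $\|A(x)^{-1}\|\le b$ for all large real $x$. Let $\xi$ be the vector in \eqref{system} belonging to an entry of the difference of two such rows. Then $\|\xi(x)\|\le b^s\|\xi(x+s)\|/(x)_s$, and the right-hand side tends to $0$ as $s\to+\infty$ by \eqref{new}.
\end{proof}

\section{Extension to the cut plane}\label{sec4}

Theorem \ref{thm2} requires $N_{(j)}<\Re z$, and it gives no exponential improvement near the imaginary axis. Away from the real axis this restriction is unnecessary. Let $\Pi$ be the perimeter of the convex hull of $0,\lambda_1,\ldots,\lambda_d$; for a segment, this means twice its length.

\begin{theorem}\label{thm3}
For the tree $\mathcal T_\ell$, all terms of \eqref{expansion} continue analytically to $|\Im z|>c$, where $c$ does not depend on the truncation indices. If these are given by \eqref{truncation} with $U=2\pi|z|/\Pi$, then
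\begin{equation}\label{cut}
R_j^{(\ell)}(z,\eta)=\Gamma(z)\exp\bigg(C|z|-\frac{2\pi\alpha_j^{(\ell)}}\Pi|\Im z|\bigg)\OO(1)
\end{equation}
as $|\Im z|\to+\infty$, uniformly for all real values of $\Re z$. The constant $C$ does not depend on $\ell$.
\end{theorem}

Since $\alpha_j^{(\ell)}\to+\infty$ with $\ell$, we may use Theorem \ref{thm2} with $\theta=\eta$ for $|\arg z|\le\frac\pi4$, and Theorem \ref{thm3} elsewhere. This gives the following result.

\begin{corollary}\label{cor2}
Let $A,\varepsilon>0$. For every sufficiently large $\ell$, the level-$\ell$ expansion can be truncated, with all indices $\OO(|z|)$, so that its remainder is $\OO(\Gamma(z)\e^{-A|z|})$ as $z\to\infty$ in $|\arg z|\le\pi-\varepsilon$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm3}]
We shall replace the initial part of the ray in \eqref{wdef} by a circle traversed infinitely often. For this we need the analytic continuation $\mathsf R$ of the function $\mathsf R_{(j)}$ of \eqref{recursion}, starting from the ray $\arg u=-\eta$.

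\emph{Step 1: the continuation.} Let $s$ be an integer. By Plemelj's formula, continuing $\mathcal C^N_{q,p}f$ across the ray $\arg u=-\theta_{p,q}+2\pi s$ adds the term
\[
\pm2\pi\im\,f(u\e^{-2\pi\im s})\int\e^{-2\pi\im s\rho}\id\mathcal K_{q,p}(\rho),
\]
where $f$ is continued from the ray of integration. The matrix here is independent of $N$ and is $\OO(\e^{C|s|})$. We apply this repeatedly to \eqref{recursion}. It follows that $\mathsf R$ exists on the whole Riemann surface. For $\arg u=\psi-\eta$ off the rays of discontinuity, it is a sum of terms $\mathsf R_\pp(u')\mathsf M$ with $\pp\in\mathcal T_\ell\cup\partial\mathcal T_\ell$. Here $u'$ has the same projection as $u$, and $\arg u'=\OO(1+|\psi|)$. The number of terms and the constant matrices $\mathsf M$ are $\OO(\e^{c|\psi|})$. For $\pp\in\partial\mathcal T_\ell$, the symbol $\mathsf R_\pp$ now stands for an analytic continuation of $Y_{p_m}$.

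A term belonging to $(\pp,q)$ is created only by a crossing in a term belonging to $\pp$. Hence, in every path that occurs, the directions $\theta_1,\ldots,\theta_m$ have representatives modulo $2\pi$ that form a weakly monotone sequence in an interval of length $|\psi|$.

\emph{Step 2: the paths that occur are short.} Project such a path orthogonally onto a line of direction $\varphi$. The projection consists of at most $2+|\psi|/\pi$ monotone pieces. None is longer than the width $W(\varphi)$ of the convex hull in that direction. We integrate over $0<\varphi<\pi$, using $\int_0^\pi|\cos\varphi|\id\varphi=2$ and Cauchy's formula $\int_0^\pi W(\varphi)\id\varphi=\Pi$. This gives $|\pp|\le\Pi(1+|\psi|/2\pi)$, or equivalently
\begin{equation}\label{short}
(\alpha-|\pp|)U\ge(\psi_0-|\psi|)|z|,\qquad \psi_0=2\pi(\alpha/\Pi-1).
\end{equation}
In particular, paths in $\partial\mathcal T_\ell$ occur only when $|\psi|\ge\psi_0$.

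\emph{Step 3: the size of the terms.} Let $\pp\in\mathcal T_\ell$. Then $\mathsf R_\pp(u)$ is a finite sum of integrals, against fixed finite measures, of functions
\[
\e^{-\lambda_{p_m}u}u^{1-\nu_m}g(u).
\]
Here $g$ is the iterated Cauchy integral formed with the weights $\omega_{m+1},\omega_{m+2},\ldots$ of a path in $\partial\mathcal T_\ell$ extending $\pp$. The estimates \eqref{norms} for these weights use only \eqref{truncation} and $U\to+\infty$. By the first part of Proposition \ref{propA}, on every ray,
\begin{equation}\label{gnorm}
\|g\|_2\le U^{N_\pp}\exp\big(-(\alpha-|\pp|)U+o(U)\big).
\end{equation}
For $\pp\in\partial\mathcal T_\ell$, we apply Gronwall's inequality to $u\mathbf Y'=(B-u\Lambda)\mathbf Y$, first along the unit circle and then radially. This gives $\mathsf R_\pp(u')=\OO(\e^{c|\psi|+C|u|}(1+|u|^{-C}))$. Together with \eqref{short}, these bounds yield
\begin{equation}\label{average}
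\int_U^{U+1}\big|\mathsf R(r\e^{\im(\psi-\eta)})\big|\id r=\OO\Big(\exp\big(c|\psi|+C|z|-|z|\max(\psi_0-|\psi|,0)\big)\Big).
\end{equation}
The factors $\e^{o(U)}$ are $\OO(\e^{U})$, so $C$ is indeed independent of $\ell$.

\emph{Step 4: the new contour.} Keep the indices fixed for the moment, and let $\Re z$ be large. The bounds of Step 3 and the Cauchy--Schwarz inequality show that the integral of $u^{z-1}\mathsf R(u)$ from $0$ to $r\e^{\im(\psi-\eta)}$ is $\OO(\e^{c|\psi|-\psi\Im z})$, with a constant independent of $\psi$. If $\pm\Im z>c$, it tends to $0$ as $\psi\to\pm\infty$. We apply Cauchy's theorem and average over the radius to obtain
\begin{equation}\label{helix}
R_j^{(\ell)}(z,\eta)=\int_U^{U+1}\bigg(\int_{r\e^{-\im\eta}}^{[-\eta]}u^{z-1}\mathsf R(u)\id u-\im\int_0^{\pm\infty}\big(r\e^{\im(\psi-\eta)}\big)^z\,\mathsf R\big(r\e^{\im(\psi-\eta)}\big)\id\psi\bigg)\d r.
\end{equation}
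The right-hand side is analytic for $\pm\Im z>c$, so it continues the remainder. The same argument continues $w_j(z,\eta)$ and the other terms of \eqref{expansion}. For the latter, note that $\int u^{-\rho}\id\mathcal A_{p,N}(\rho)$ is analytic on the Riemann surface and grows at most like $\e^{C|\arg u|}$ for fixed $|u|$.

Now take $U=2\pi|z|/\Pi$ and put $x=\Re z$. By \eqref{average} and $|z|\ge|\Im z|$, the circular part of \eqref{helix} is
\[
\OO\big(U^x\e^{C|z|}\big)\int_0^\infty\exp\big((c-|\Im z|)\psi-|z|\max(\psi_0-\psi,0)\big)\id\psi=\OO\big(U^x\e^{C|z|-\psi_0|\Im z|}\big).
\]
On the radial part, $|u|\ge U$, and therefore
\[
\big|u^{z-\nu_0}\e^{-\lambda_ju/2}\big|=\OO\big(U^{x-\Re\nu_0}\e^{C|z|}\big)(|u|/U)^{|z|}\big|\e^{-\lambda_ju/2}\big|=\OO\big(U^{x-\Re\nu_0}\e^{C|z|}\big).
\]
By \eqref{gnorm} and the Cauchy--Schwarz inequality, this part is $\OO(U^x\e^{C|z|-\alpha U})$. Finally, $\alpha U\ge2\pi\alpha|\Im z|/\Pi$, and Stirling's formula gives $U^x=\OO(|\Gamma(z)|\e^{C|z|})$ for $|\Im z|\ge1$. This proves \eqref{cut}.
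\end{proof}

\section{Applications}\label{sec5}

The first example proves that Theorem \ref{thm2} is sharp. The second shows why negative values of $s$ appear at a multiple root.

\subsection{A ratio of gamma functions}
Consider
\begin{equation}\label{example}
w(z+1)=\frac{z^2}{z+\frac12}\,w(z).
\end{equation}
Here $\lambda_1=1$ and $\mu_1=-\frac12$, and we take $a_{0,1}=1$ and $\phi_1=\eta=0$. Then $w_1(z)=\Gamma(z)^2/\Gamma(z+\frac12)$, since the quotient of the two sides is periodic and tends to $1$. Mellin inversion and \cite[Eq.~(13.10.7)]{DLMF} give $Y_1(u)=\e^{-u}h(u)$ for $|\arg u|<\pi$, where
\[
h(u)=\frac1{\sqrt\pi}\int_0^\infty\frac{\e^{-t}\id t}{\sqrt{t(u+t)}}=\frac{\e^{u/2}}{\sqrt\pi}K_0\Big(\frac u2\Big)
\]
and $K_0$ is the modified Bessel function. From \eqref{stokes} and $K_0(v\e^{\pi\im})+K_0(v\e^{-\pi\im})=2K_0(v)$, we get $Y_{1^*}(v\e^{-\pi\im})=\im h(v)/\pi$ for $v>0$.

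By \eqref{example}, the only possible singularities of $w_{1^*}$ are simple poles at $\frac12,\frac32,\ldots$. We use the measures of Proposition \ref{prop4}(c). Both $\mathcal K_{1^*,1}$ and $\mathcal K_{1,1^*}$ are then point masses at $\rho=\frac12$. Neither vanishes, because $h$ is not a finite sum of powers. By \eqref{resurgence}, we may take $\widetilde\mu=-\frac12$. The paths run back and forth between $1$ and $0$, so $\alpha_1^{(\ell)}=\kappa=\ell+1$. Theorem \ref{thm2} gives
\begin{equation}\label{upper}
R_1^{(\ell)}(x,0)=(\ell+2)^{-x}\,\Gamma\big(x-1-\tfrac\ell2\big)\OO(1),\quad x\to+\infty.
\end{equation}
All the re-expansions in this example are caused by the singularity at the origin.

\begin{proposition}
For equation \eqref{example} and every $\ell\ge0$, there is a constant $c>0$ such that the remainder for the tree $\mathcal T_\ell$ satisfies
\[
|R(x)|\ge c\,(\ell+2)^{-x}\,\Gamma\big(x-1-\tfrac\ell2\big)
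\]
for all large $x$ and all truncation indices allowed in Theorem \ref{thm1}. Hence neither the exponential rate nor the shift in \eqref{newsimple} can be improved in general.
\end{proposition}

\begin{proof}
The boundary of $\mathcal T_\ell$ is a single path, and consecutive rays in \eqref{Idef} are opposite. Up to a positive constant depending only on $\ell$, the modulus of \eqref{remainder} is therefore
\[
\int_{(0,\infty)^{\ell+2}}\frac{\sqrt{v_{\ell+1}}\,h(v_{\ell+1})}{\prod_{r=1}^{\ell+1}(v_{r-1}+v_r)}\prod_{r=0}^{\ell+1}\e^{-v_r}v_r^{M_r-1}\id v_r.
\]
Here $M_0=x-N_0+\frac12$, $M_r=N_{r-1}-N_r+1$ for $1\le r\le\ell$, and $M_{\ell+1}=N_\ell\ge2$. The sum of the $M_r$ is $S=x+\ell+\frac12$.

Regard the $v_r$ as independent gamma variables with means $M_r$. The mean of $\log(v_{r-1}+v_r)$ is at most $\log S$. By convexity, $\sqrt v\,h(v)\ge(1+1/(2v))^{-1/2}\ge\e^{-1/(4v)}$, and the mean of $1/v_{\ell+1}$ is at most $1$. By Jensen's inequality and the logarithmic convexity of the gamma function, the integral is thus at least
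\[
\e^{-1/4}S^{-\ell-1}\prod_{r=0}^{\ell+1}\Gamma(M_r)\ge\e^{-1/4}S^{-\ell-1}\,\Gamma\Big(\frac S{\ell+2}\Big)^{\ell+2}.
\]
By Stirling's formula, the last expression has the same order as $(\ell+2)^{-x}\Gamma(x-1-\frac\ell2)$, the bound in \eqref{upper}.
\end{proof}

\subsection{A double characteristic root}
For $b\notin\mathbb Z$ and $\zeta>0$, the equation
\[
w(z+2)-(2z+2-b+\zeta)w(z+1)+z(z+1-b)w(z)=0
\]
has the double root $\lambda_1=1$. Its coefficients are polynomials, so no edge leaves the vertex $1$. Theorem \ref{thm1} then represents a fundamental system by convergent series with no remainder. Such series are visible directly. By \cite[Eq.~(13.3.1)]{DLMF}, the equation has the solutions
\[
\sum_{s=0}^\infty\frac{\zeta^s}{s!\,(b)_s}\Gamma(z+s),\qquad
\sum_{s=0}^\infty\frac{\zeta^s}{s!\,(2-b)_s}\Gamma(z+1-b+s).
\]
The first is $\Gamma(z)M(z,b,\zeta)$, where $M$ is Kummer's function. Up to a power of $z$, it grows like $\Gamma(z)\e^{2\sqrt{\zeta z}}$, which no series \eqref{series} can reproduce. Confluent hypergeometric functions were proposed for double roots in \cite[\S7]{Nemes}. In our expansions, such growth is carried by the terms with negative index, whatever the multiplicity.

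\section{Discussion}\label{sec6}

The hyperasymptotic theory of \eqref{eq} needs neither polynomial coefficients nor simple roots, and it needs no new hyperterminants. At the origin, the solution $w_{j^*}$ supplies the coefficients, and the periodic matrices $P_{k,j}$ take the place of the connection coefficients. The values of $w_{j^*}$ along $\mathcal H$ are generated by the recurrence \eqref{eq}. The matrices $P_{k,j}(\rho)$ are found by solving \eqref{birkhoff} at $n$ consecutive points.

Allowing non-polynomial coefficients also gives expansions for higher integer rank. Suppose that $z^{r(k-n)}f_k(z)$ is analytic at infinity for all $k$, and non-zero there for $k=0$. The substitution $w(z)=\Gamma(z)^{r-1}\widetilde w(z)$ replaces $f_k(z)$ by $f_k(z)((z)_k/(z)_n)^{r-1}$. The new equation has rank one, and all our theorems apply to it.

Two points remain unsettled. At a multiple root, we define $\mu_j$ and $a_{s,j}$ through the monodromy of the Borel transform, and we give no finite algebraic procedure for computing them. Also, we have not shown that the constant $2\pi/\Pi$ in \eqref{cut} is optimal.

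\appendix
\section{A bound for iterated Cauchy integrals}

The first assertion below is the classical $L^2$ bound for the Cauchy transform. It is uniform in the angle between the rays, which is why collinear singularities need no separate treatment in this paper.

\begin{proposition}\label{propA}
Let $f$ be square integrable on a ray from $0$ to infinity. On any such ray, the function $\int f(v)(u-v)^{-1}\id v$ has $L^2$ norm at most $2\pi\|f\|_2$. This includes either boundary value on the ray of integration. Moreover, \eqref{bound} holds for any weights for which the norms involved are finite.
\end{proposition}

\begin{proof}
If the angle between the rays is $\varphi\in(0,2\pi)$, the operator is
\[
(\mathscr Cf)(r)=\int_0^\infty\frac{f(r')}{r\e^{\im\varphi}-r'}\id r'.
\]
It is a Mellin convolution with kernel $(r\e^{\im\varphi}-1)^{-1}$. At the point $\frac12+\im\tau$, the Mellin transform of this kernel has modulus $\pi\e^{(\varphi-\pi)\tau}/\cosh(\pi\tau)\le2\pi$. Plancherel's theorem gives the bound, and Fatou's lemma extends it to the boundary values.

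For \eqref{bound}, we may assume that the weights are scalar, by pairing $\omega_m$ with a unit column. Factor $\omega_r=g_rh_r$ with $|g_r|=|h_r|$. Up to a factor of modulus one, \eqref{Idef} is the integral of
\[
g_0\cdot(h_0\mathscr C_1g_1)(h_1\mathscr C_2g_2)\cdots(h_{m-1}\mathscr C_mg_m)h_m,
\]
where $\mathscr C_r$ is the Cauchy operator between two consecutive rays. We have $\|g_0\|_2\|h_m\|_2=\sqrt{\|\omega_0\|_1\|\omega_m\|_1}$. By the first assertion, the norm of the operator $h_{r-1}\mathscr C_rg_r$ is at most the first member of the minimum in \eqref{bound}. Since
\[
|v_{r-1}-v_r|\ge2\sqrt{|v_{r-1}v_r|}\,\big|\sin\tfrac12(\theta_r-\theta_{r-1})\big|,
\]
its Hilbert--Schmidt norm is at most the second member.
\end{proof}

\end{document}
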